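# An elementary proof of the existence criterion for NLS ground states on the hybrid plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adami, Boni, Carlone and Tentarelli studied the focusing subcritical NLS energy on a half-line attached to a plane. They proved that it has a minimizer at mass $\mu$ if and only if some state of that mass has energy at most that of the one-dimensional soliton. We give a short proof for the full range of parameters. It uses only Hölder's inequality, the Sobolev and Rellich theorems, and weak compactness in a Hilbert space. It needs no existence theorem for solitons and no result on point interactions. The same proof covers finitely many half-lines and planes with any Hermitian coupling.

## 1. Introduction

### The theorem

Fix $\alpha,\rho\in\mathbb R$, $\beta\ge0$, $2<p<6$, $2<r<4$ and $\mu>0$. Let $G(x)=K_0(|x|)/2\pi$ be the Green function of $1-\Delta$ on $\mathbb R^2$. It has a logarithmic singularity and decays exponentially, so

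$$G\in L^s(\mathbb R^2)\quad(2\le s<\infty),\qquad G\notin H^1(\mathbb R^2).\tag{1}$$

The energy space of the hybrid plane is

$$\mathcal D=\{U=(u,v):\ u\in H^1(\mathbb R^+),\ v=\phi+qG,\ \phi\in H^1(\mathbb R^2),\ q\in\mathbb C\}.$$

Functions are complex valued. By (1), $v$ determines $\phi$ and the *charge* $q$. Put $\sigma=\rho+(\gamma-\log2)/2\pi$, where $\gamma$ is Euler's constant. The mass is $M(U)=\|u\|_2^2+\|v\|_2^2$, and the energy is

$$
\begin{aligned}
E(U)={}&\tfrac12\|u'\|_2^2+\tfrac\alpha2|u(0)|^2-\tfrac1p\|u\|_p^p\\
&+\tfrac12\|\phi\|_{H^1}^2-\tfrac12\|v\|_2^2+\tfrac\sigma2|q|^2-\tfrac1r\|v\|_r^r-\beta\operatorname{Re}\big(q\,\overline{u(0)}\big).
\end{aligned}
$$

A *ground state* is a minimizer for

$$\mathcal E=\inf\{E(U):U\in\mathcal D,\ M(U)=\mu\}.$$

On the line, let $E_{\mathbb R}(w)=\frac12\|w'\|_2^2-\frac1p\|w\|_p^p$. The scaling $w\mapsto m^{2/(6-p)}w(m^{(p-2)/(6-p)}\,\cdot)$ gives the usual formula

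$$\mathcal E_{\mathbb R}(m):=\inf\{E_{\mathbb R}(w):w\in H^1(\mathbb R),\ \|w\|_2^2=m\}=-\theta_p\,m^{\frac{p+2}{6-p}},\qquad 0<\theta_p<\infty.$$

In particular, $\mathcal E_{\mathbb R}$ is continuous and decreasing. It is the energy of the soliton of mass $m$, but we never use that this infimum is attained.

**Theorem 1** ([1, Theorem 1]). *A ground state exists if and only if there is $W\in\mathcal D$ with*

$$M(W)=\mu\qquad\text{and}\qquad E(W)\le\mathcal E_{\mathbb R}(\mu)=-\theta_p\,\mu^{\frac{p+2}{6-p}}.$$

### Previous work

Theorem 1 is the main result of Adami, Boni, Carlone and Tentarelli [1]. To my knowledge, theirs is the only proof in the literature. It has four parts.

1. Minimizing sequences are bounded. For this, $v$ is decomposed using the Green function of $|q|^2-\Delta$, which varies with the state. An adapted Gagliardo–Nirenberg inequality and a term $|q|^2\log|q|$ give bounds, which are then transferred to a fixed decomposition.
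2. The weak limit is not zero. This uses the free planar soliton and the results of [2]: the plane with a point interaction has a ground state, and its energy is strictly below that of the free soliton.
3. Partial loss of mass is excluded by scaling and the Brezis–Lieb lemma.
4. The nonlinear terms converge strongly, and lower semicontinuity concludes the proof.

The survey [3] refers to [1] for the proof. Boni and Carlone [5] obtained the criterion for the half-line alone. Boni, Carlone and Di Giorgio [6] treat two joined planes by the same scheme. They shorten part 1 by fixing a large spectral parameter and quoting a Gagliardo–Nirenberg inequality for point interactions, but they still need the strict inequality from [2].

### What is new

The main simplification is that **escape through the plane does not have to be excluded**. If a minimizing sequence tends weakly to zero, so do its junction values $u_n(0)$ and $q_n$. We can then set these values to zero at negligible cost. After that, the planar component can be translated back to the origin at no cost. The planar soliton, its energy level and the results of [2] all disappear from the argument.

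There are two further simplifications.

- Boundedness follows in one fixed Hilbert norm, because the junction terms form a quadratic form of finite rank. There is no change of decomposition, and (1) is all we use about $G$.
- Parts 3 and 4 become a single observation about a nonnegative functional. No strong convergence of the minimizing sequence is needed.

The general devices are classical. The treatment of the junction in Step 1 is the argument of Ehrling's lemma. Step 2 is the splitting and scaling argument of Brezis and Lieb [7], also used in [1]; see [4] for an abstract treatment of point defects and [8] for an exposition. Recovering a nonzero weak limit by translation is due to Lieb [9] and Lions [10]. We prove what we need of each.

Section 2 is the complete proof. Section 3 contains two complements that Theorem 1 does not depend on.

## 2. Proof of Theorem 1

Make $\mathcal D$ a Hilbert space with the norm $\|U\|^2=\|u\|_{H^1}^2+\|\phi\|_{H^1}^2+|q|^2$. Then

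$$E(U)=\tfrac12\big(\|U\|^2-M(U)+J(U)\big)-N(U),\tag{2}$$

where

$$J(U)=\alpha|u(0)|^2+(\sigma-1)|q|^2-2\beta\operatorname{Re}\big(q\,\overline{u(0)}\big),\qquad N(U)=\tfrac1p\|u\|_p^p+\tfrac1r\|v\|_r^r.$$

We have $\|u\|_\infty^2\le2\|u\|_2\|u'\|_2$, so $u(0)$, like $q$, is a bounded linear functional on $\mathcal D$. By (1) and the Sobolev and Rellich theorems, the following hold for $2\le s<\infty$.

**(A)** $\|u\|_s+\|v\|_s\le C_s\|U\|$. Hence $E$ and $M$ are Lipschitz on bounded subsets of $\mathcal D$.

**(B)** If $U_n\rightharpoonup0$ in $\mathcal D$, then $u_n(0)\to0$, $q_n\to0$, and $u_n,v_n\to0$ in $L^s$ of every bounded set.

Call $(U_n)$ a *minimizing sequence* if $M(U_n)\to\mu$ and $E(U_n)\to\mathcal E$.

### Step 1. Minimizing sequences are bounded, and hence $\mathcal E>-\infty$.

Suppose that $\|U_n\|\to\infty$ along a subsequence. The unit vectors $U_n/\|U_n\|$ tend to zero in $L^2$, so their only weak limit point in $\mathcal D$ is $0$. By (B), $J(U_n)=o(\|U_n\|^2)$.

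Hölder's inequality and the bounds above give

$$
\begin{aligned}
\|u\|_p^p&\le\|u\|_2^2\,\|u\|_\infty^{p-2}\le C\|u\|_2^{(p+2)/2}\,\|U\|^{(p-2)/2},\\
\|v\|_r^r&\le\big(\|v\|_2\,\|v\|_{2r/(4-r)}\big)^{r/2}\le C\|v\|_2^{r/2}\,\|U\|^{r/2}.
\end{aligned}\tag{3}
$$

Both exponents of $\|U\|$ are less than $2$, so $N(U_n)=o(\|U_n\|^2)$. Now (2) gives $E(U_n)/\|U_n\|^2\to\frac12$. Thus $E(U_n)\to+\infty$, a contradiction.

### Step 2. A nonzero weak limit of a minimizing sequence is a ground state.

Let $F=E-(\mathcal E/\mu)M$. If $0<M(V)\le\mu$, put $t=\sqrt{\mu/M(V)}\ge1$. Since $p,r>2$,

$$\mathcal E\le E(tV)\le t^2E(V),$$

and the second inequality is strict if $t>1$. Dividing by $t^2$, we obtain:

$$\text{on }\{M\le\mu\},\ F\text{ is nonnegative and vanishes only at }0\text{ and at ground states.}\tag{4}$$

Let $U_n=U+R_n$ be a minimizing sequence with $U\ne0$ and $R_n\rightharpoonup0$. We claim that

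$$M(U_n)=M(U)+M(R_n)+o(1),\qquad F(U_n)=F(U)+F(R_n)+o(1).\tag{5}$$

The bounded quadratic forms $\|\cdot\|^2$, $M$ and $J$ split in this way by weak convergence. For $N$, let $g_n$ be either component of $R_n$, let $s\in\{p,r\}$ be the corresponding exponent, and put

$$d_n(f)=\|f+g_n\|_s^s-\|f\|_s^s-\|g_n\|_s^s.$$

If $f\in L^s$ has bounded support, only that support contributes, so $d_n(f)\to0$ by (B). Such $f$ are dense in $L^s$, and the $d_n$ are equicontinuous because $(g_n)$ is bounded in $L^s$. Hence $d_n(f)\to0$ for every $f\in L^s$, which proves (5).

By (5), $M(R_n)\to\mu-M(U)$. So $M(U)\le\mu$, and $M(R_n)<\mu$ for large $n$. By (4), $F(U)$ and $F(R_n)$ are then both nonnegative. Their sum tends to $\lim F(U_n)=0$. Therefore $F(U)=0$, and $U$ is a ground state by (4).

### Step 3. If $\mathcal E<\mathcal E_{\mathbb R}(\mu)$, some minimizing sequence has a nonzero weak limit.

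By Step 1 there is a weakly convergent minimizing sequence $U_n=(u_n,\phi_n+q_nG)$. If its limit is nonzero, we are done. Otherwise, detach it from the junction by setting

$$V_n=(w_n,\phi_n),\qquad w_n(x)=u_n(x)-u_n(0)e^{-x}.$$

By (B), $\|V_n-U_n\|\to0$. By (A), $(V_n)$ is again minimizing. Since $w_n(0)=0$, the function $w_n$ extends by zero to an element of $H^1(\mathbb R)$. Since $V_n$ also has zero charge,

$$E(V_n)=E_{\mathbb R}(w_n)+\tfrac12\|\nabla\phi_n\|_2^2-\tfrac1r\|\phi_n\|_r^r\ \ge\ \mathcal E_{\mathbb R}(M(V_n))-\tfrac1r\|\phi_n\|_r^r.\tag{6}$$

It follows that $\liminf\|\phi_n\|_r^r\ge r\,(\mathcal E_{\mathbb R}(\mu)-\mathcal E)>0$.

Tile the plane by unit squares $K$. Sobolev's inequality $\|\phi\|_{L^r(K)}^2\le C\|\phi\|_{H^1(K)}^2$ gives

$$\|\phi_n\|_r^r=\sum_K\|\phi_n\|_{L^r(K)}^r\le C\,\|\phi_n\|_{H^1}^2\,\sup_K\|\phi_n\|_{L^r(K)}^{r-2}.$$

So there are $\delta>0$ and squares $K_n$ such that $\|\phi_n\|_{L^r(K_n)}\ge\delta$ for large $n$.

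Translate $\phi_n$ so that $K_n=[0,1]^2$. This preserves the mass of $V_n$ and, by the equality in (6), its energy. The translated sequence is therefore minimizing, and it has a weakly convergent subsequence. By Rellich's theorem, the planar component of the limit has norm at least $\delta$ in $L^r([0,1]^2)$.

### Conclusion

Compactly supported functions of mass $\mu$ are dense among the functions of mass $\mu$ in $H^1(\mathbb R)$. Any such $w$ can be translated into $(0,\infty)$, and then $E(w,0)=E_{\mathbb R}(w)$. Hence $\mathcal E\le\mathcal E_{\mathbb R}(\mu)$, and every ground state can serve as $W$.

Conversely, let $W$ be as in the theorem. Either $W$ is a ground state, or $\mathcal E<E(W)\le\mathcal E_{\mathbb R}(\mu)$. In the second case, Steps 3 and 2 produce a ground state. $\qquad\blacksquare$

## 3. Two complements

### Several half-lines and planes

Join $a\ge0$ half-lines and $b\ge0$ planes at one point, with $a+b\ge1$. A state has components $u_i\in H^1(\mathbb R^+)$ and $v_j=\phi_j+q_jG$ as above, and its mass is the sum of their masses. Its junction values are

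$$z=(u_1(0),\dots,u_a(0),q_1,\dots,q_b)\in\mathbb C^{a+b}.$$

For exponents $p_i\in(2,6)$, $r_j\in(2,4)$ and any Hermitian matrix $A$, define

$$E=\sum_i\Big(\tfrac12\|u_i'\|_2^2-\tfrac1{p_i}\|u_i\|_{p_i}^{p_i}\Big)+\sum_j\Big(\tfrac12\|\phi_j\|_{H^1}^2-\tfrac12\|v_j\|_2^2-\tfrac1{r_j}\|v_j\|_{r_j}^{r_j}\Big)+\tfrac12z^*Az.$$

Put $T(m)=-\max_i\theta_{p_i}m^{(p_i+2)/(6-p_i)}$ if $a\ge1$, and $T(m)=0$ if $a=0$.

**Theorem 2.** *If $a\ge1$, a ground state at mass $\mu$ exists if and only if some state of mass $\mu$ has energy at most $T(\mu)$. If $a=0$, a ground state exists at every mass.*

*Proof.* Steps 1 and 2 are unchanged, apart from summing over the components.

In Step 3, assume $\mathcal E<T(\mu)$ and detach every component. Let $m=M(V_n)$, and let $m_i$ be the masses on the half-lines. Since $(p_i+2)/(6-p_i)>1$, the half-lines contribute at least $\sum_i(m_i/m)T(m)\ge T(m)$ to the energy. As in (6), it follows that $\sum_j\|\phi_{j,n}\|_{r_j}^{r_j}$ stays away from zero. (If $b=0$ this is impossible, so the original weak limit was nonzero.) Along a subsequence, one fixed term stays away from zero, and we translate in that plane. Thus $\mathcal E<T(\mu)$ implies existence.

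If $a\ge1$, testing on each half-line gives $\mathcal E\le T(\mu)$, and we conclude as before.

If $a=0$, take $\phi\in H^1(\mathbb R^2)$ of mass $\mu$ and place $\lambda\phi(\lambda\,\cdot)$ on one plane. This state has mass $\mu$ and energy $\frac12\lambda^2\|\nabla\phi\|_2^2-\frac1{r_1}\lambda^{r_1-2}\|\phi\|_{r_1}^{r_1}$, which is negative for small $\lambda>0$. So $\mathcal E<0=T(\mu)$. $\blacksquare$

The case $(a,b)=(0,1)$ is the fixed-mass existence theorem of [2], which was an input to the original proof of Theorem 1. The case $(0,2)$ contains the existence theorem of [6], and $(1,0)$ is the criterion of [5]. I am not aware of the general statement in the literature.

### Compactness of all minimizing sequences

Return to the hybrid plane. The argument of [1] also yields compactness of minimizing sequences below the threshold, although Theorem 1 does not assert this. We recover it here. This is the only place where we need more about $G$ than (1).

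**Proposition 3.** *If $\mathcal E<\mathcal E_{\mathbb R}(\mu)$, every minimizing sequence has a subsequence converging strongly in $\mathcal D$ to a ground state.*

*Proof.* Pass to a subsequence with $U_n\rightharpoonup U$, and suppose that $U=0$. Steps 3 and 2 then give a ground state $V=(w,\phi)$ with $w(0)=0$, zero charge and $\phi\ne0$.

Every translate $V_y=(w,\phi(\cdot+y))$ is also a ground state. By the Lagrange multiplier rule,

$$E'(V_y)+\tfrac\omega2M'(V_y)=0,$$

where $\omega=-E'(V_y)[V_y]/\mu$ does not depend on $y$. Put $f=|\phi|^{r-2}\phi+(1-\omega)\phi\in L^2(\mathbb R^2)$. Varying the regular planar part gives $(1-\Delta)\phi=f$, that is, $\phi=G*f$. Varying the charge gives

$$\int_{\mathbb R^2}f(x+y)\,G(x)\,dx=0\qquad\text{for every }y.$$

Since $G$ is even, this says that $G*f=0$. Thus $\phi=0$, a contradiction.

So $U\ne0$, and $U$ is a ground state by Step 2. For $R_n=U_n-U$, (5) gives $M(R_n)\to0$ and $E(R_n)\to0$. Moreover, $J(R_n)\to0$ by (B), and $N(R_n)\to0$ by (3). By (2), $\|R_n\|\to0$. $\blacksquare$
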